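\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{1cm}
{\Large\bf A Note on the Classification of Toroidal\\[3mm]
Compactifications of the Type I Superstring\\[3mm]
with 16 Supercharges}

\vspace{1.5cm}
ABSTRACT
\end{center}

We solve the K-theory tadpole conditions of the type I superstring on $T^d$, for all
$d\le 9$, all quantized NS$\times$NS antisymmetric tensors and all flat Chan-Paton
bundles. They hold if and only if the D-branes stuck at the O-planes of the T-dual torus
form a word of a punctured Reed-Muller code. This derives the flat gerbe rule
conjectured by Keurentjes, and we extend his classification below four dimensions.
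There are exactly 48 classes of solutions, of which 19 exist in $D=4$, 30 in $D=3$ and
43 in $D=2$. The rank of the Chan-Paton group is always $0,1,2,4,8$ or $16$. Below four
dimensions the tadpole conditions are stronger than anomaly cancellation on the
heterotic world-sheet. We exhibit a flat $Spin(32)/\Z_2$ bundle on $T^7$, of odd rank
and with vanishing Chern-Simons invariants, that requires half a unit of seven-form
flux and therefore does not give a supersymmetric vacuum.
\end{titlepage}

\section{Introduction}

Superstring vacua with 16 supercharges do not form a connected family, and the type I
superstring on a torus $T^d$ gives the most elementary illustration of this fact. The
periods of the NS$\times$NS tensor $B$ can be $0$ or $1/2$. When $2B$ has rank $2m$
modulo two, the number of Chan-Paton (CP) labels drops to $2^{5-m}$ \cite{bps}. For
generic Wilson lines the theory in $D=10-d$ dimensions then has
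\be
N_V=d+r\ ,\qquad r=2^{4-m}
\label{standard}
\ee
vector multiplets. Bianchi \cite{bianchi} proposed these models, together with those
without open strings \cite{dp}, as the type I origin of several components of the moduli
space known from CHL strings \cite{chl}. We call (\ref{standard}) the {\it standard}
vacua.

The rank of $B$ is not the only discrete label. Witten \cite{wit} identified the
T-duals of these models as orientifolds with both O$^-$ and O$^+$ planes, and pointed
out further components in which single D-branes are stuck at O$^-$ planes. Not every
arrangement of stuck branes is consistent. For $B=0$, the conditions due to the first
two Stiefel-Whitney classes were worked out in \cite{his}. De Boer {\it et al.}
\cite{triples} required in addition that the Chern-Simons invariants vanish, and
classified the orientifolds in $D\ge7$ as well as those with $B=0$ in $D=6,5$.

The most complete list we know of is due to Keurentjes \cite{keur}. He required the
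discrete charges of the O-planes to come from flat gerbes, conjectured that this and the
ordinary tadpole condition suffice, and enumerated the solutions for $d\le6$. The lower
dimensions and a derivation from K-theory were left open \cite{keur,keurflat}. Recent
progress on vacua with 16 supercharges has mainly concerned discrete theta angles
\cite{mp} and asymmetric orbifolds in $D\ge4$ \cite{six}.

In this note we settle both points for the type I superstring. The O-planes of the
T-dual torus sit at the points $x\in\F^d$, and the O$^+$ planes are those where a
quadratic form $q$ of rank $2m$ equals one. A flat CP bundle is determined, up to
continuous deformations, by the set $S$ of O$^-$ planes that carry a stuck brane. Our
first result is that {\it all R$\times$R tadpoles cancel without flux if and only if}
\be
\sum_{x\in S}f(x)=0 \pmod 2
\label{main}
\ee
{\it for every polynomial $f$ of degree at most three that vanishes at all the O$^+$
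planes.} This is equivalent to the rule of \cite{keur}.

Our second result is the complete solution of (\ref{main}). {\it Up to changes of basis
of the torus and gauge transformations, the number of classes of solutions is}
\be
\begin{array}{c|cccccccccc}
D&10&9&8&7&6&5&4&3&2&1\\ \hline
\mbox{classes}&1&1&2&2&5&9&19&30&43&48
\end{array}
\label{count}
\ee
Of the 48 classes, 29 exist only below four dimensions. Although only five classes are
standard, the open-string rank $r=N_V-d$ never takes a value other than
$0,1,2,4,8,16$, and it is even for $D\ge3$.

The third result concerns heterotic/type I duality. Flat heterotic backgrounds are
usually selected by asking that their Chern-Simons invariants on three-tori vanish
\cite{triples}. We show by an example that this is not enough in $D=3$. The example has
$r=1$ and passes the world-sheet test, but a five-brane anomaly forces it to carry half
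a unit of flux through $T^7$.

Two physical inputs are used. One is the description of the type I R$\times$R field by
differential KO-theory \cite{witk,freed,htz}, recalled in Section 3. The other is the
consistency of the standard vacua, which serve as reference points. The count
(\ref{count}) refers to CP bundles. Non-perturbative dualities may relate different
classes, and the models without open strings are not included. For $B=0$ the solutions
of (\ref{main}) have been listed by coding theorists \cite{kt,nh}, and we quote their
result. The cases with $B\neq0$ are worked out here.

The paper is organized as follows. Section 2 describes flat CP bundles in the presence
of $B$. In Section 3 we derive (\ref{main}), and in Section 4 we solve it. Section 5 is
devoted to the three-dimensional example, and Section 6 contains some final comments.

\section{Flat Chan-Paton Bundles with Quantized $B$}

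This Section collects known facts \cite{bps,wit} in the form we need. Let
$\theta_i\sim\theta_i+1$ be coordinates on $T^d$, with $d\le9$. Using $GL(d,\Z)$ and
integer shifts we set
\be
2B=\omega=\sum_{a=1}^m\omega_a\ ,\qquad \omega_a=d\theta_{2a-1}\wedge d\theta_{2a}\ .
\ee
The directions $i\le2m$ come in $m\le4$ {\it pairs}, and the other $n=d-2m$ directions
will be called {\it free}. A flat CP bundle $E$ is a collection of matrices
$g_1,\dots,g_d\in O(32)$ such that $g_{2a-1}$ anticommutes with $g_{2a}$, while all
other couples commute.

The basic solution $U_0$ of these relations acts on $(\mathbb{C}^2)^{\otimes m}$, with
$g_{2a-1}=\sigma_3$ and $g_{2a}=\sigma_1$ on the $a$-th factor, and $g_j=1$ in the free
directions. Every complex irreducible solution is obtained from $U_0$ by multiplying
each $g_i$ by a phase $e^{2\pi i\alpha_i}$. It is determined by the values of the
central elements $g_i^2$ ($i\le2m$) and $g_j$ ($j$ free), which define a point $y$ of
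the T-dual torus. We denote it by $U_y$.

Complex conjugation sends $y$ to $-y$. Its fixed points are labelled by
$x=(u,z)\in\F^{2m}\times\F^n$, where
\be
g_i^2=(-1)^{u_i}\ ,\qquad g_j=(-1)^{z_j}\ .
\ee
The $a$-th tensor factor of $U_x$ is quaternionic if $u_{2a-1}=u_{2a}=1$ and real
otherwise. Therefore $U_x$ is real (an O$^-$ plane) or quaternionic (an O$^+$ plane)
according to whether
\be
q(x)=u_1u_2+u_3u_4+\dots+u_{2m-1}u_{2m}
\ee
is $0$ or $1$. In a real bundle, $U_y$ and $U_{-y}$ have equal multiplicities, and
quaternionic summands have even multiplicity. Let $S\subset\{q=0\}$ be the set of real
summands of odd multiplicity. Then
\be
E\otimes\mathbb{C}=\bigoplus_{x\in S}U_x\ \oplus\ \bigoplus_{s=1}^r
\left(U_{y_s}\oplus U_{-y_s}\right)\ ,\qquad |S|+2r=2^{5-m}\ .
\label{decomp}
\ee
The points $y_s$ can be moved at will, while $S$ cannot change. Thus $S$ labels the
connected components of the space of flat bundles, and the CP group has rank $r$. The
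standard vacua have $S=\emptyset$ and contain the bundle $E_0=U_0^{\oplus 2^{5-m}}$.

We identify two sets $S$ if they are related by a change of basis that preserves $2B$
modulo two, or by sign changes $g_i\to-g_i$, which are gauge transformations of $B$.
These operations act on $x$ by affine maps that preserve $q$, and they generate the
whole group $G_q$ of such maps. Indeed, $u$ labels the quadratic refinements of
$\omega$ modulo two, on which changes of basis act through $Sp(2m,\F)$. Replacing each
free $g_j$ by a product of central elements and a sign gives the remaining
transformations,
\be
z\ \to\ Az+Mu+t\ ,\qquad A\in GL(n,\F)\ ,
\label{shear}
\ee
with $M$ and $t$ arbitrary. We shall use the classical fact that $Sp(2m,\F)$ is doubly
transitive on the zeros of $q$ in $\F^{2m}$.

\section{Tadpole Conditions Revisited}

\subsection*{The criterion}

The R$\times$R field of the type I superstring trivializes a class in differential
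KO-theory, twisted by $B$. This class is the difference between the CP bundle and a
term fixed by the O9-plane \cite{witk,freed}. A flat torus is a supersymmetric
solution only if the R$\times$R field strengths vanish, and this can be arranged
precisely when the class is zero. For given $B$ the O9 term does not depend on $E$, and
it is cancelled by $E_0$. We therefore call $E$ {\it admissible} if $E-E_0$ vanishes in
twisted differential KO-theory.

Since $E-E_0$ is flat and of rank zero, it is determined by its pairing with the twisted
homology group $KO^B_3(T^d)$, and the pairing is given by eta invariants
\cite{aps,freed,htz}. A cycle consists of a closed spin manifold $M$ mapped to $T^d$,
and of a $B$-twisted bundle $V$ on $M$. The bundle is real if $\dim M\equiv3$ and
quaternionic if $\dim M\equiv7$ modulo 8. The pairing is the homomorphism
\be
\rho_E(M,V)=\tfrac12\left[\,\xi(E\otimes V)-\xi(E_0\otimes V)\,\right]\in\R/\Z\ ,
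\qquad \xi=\tfrac12(\eta+h)\ ,
\label{rho}
\ee
where $\eta$ and $h$ are the spectral asymmetry and the number of complex zero modes of
the Dirac operator on $M$. The bundle $E$ is admissible if and only if $\rho_E=0$. For
$\dim M=3$ and $7$, this is the cancellation of global anomalies on probe D1- and
D5-branes, a familiar way to detect K-theory tadpoles \cite{his,uranga}.

\subsection*{A complete set of probes}

Let $L_a$ be the line bundle with curvature $\omega_a$, and let $L=\bigotimes_aL_a$, so
that $L^{1/2}$ is a $B$-twisted line bundle. Call a set $K$ of coordinate directions
{\it transverse} if it contains exactly one direction from each pair, together with any
number of free directions. The twist is trivial on the corresponding subtorus $T^K$. We
claim that $KO_3^B(T^d)$ {\it is generated by}
\begin{itemize}
\item[(a)] {\it the transverse tori $T^K$, multiplied by a generator of
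$KO_{3-|K|}({\rm pt})$;}
\item[(b)] {\it the realifications of the complex cycles $(T^I,L^{1/2})$, where $T^I$ is
a coordinate subtorus of odd dimension.}
\end{itemize}

To see this, recall that $KO^B_*(T^d)$ is the KO-homology of the Thom spectrum of
$\bigoplus_aL_a$, shifted so that its bottom cell has dimension zero. This spectrum is a
smash product, with one factor for each pair and one for each free circle. A free circle
contributes $S^0\vee S^1$. A pair contributes a 0-cell, two 1-cells and a 2-cell. Since
$L_a$ is trivial on the 1-skeleton of $T^2$, the first three cells form
$S^0\vee S^1\vee S^1$. The 2-cell has degree zero on the 1-cells. It is attached to
$S^0$ by the Hopf map $\eta_H$, because $Sq^2$ of the Thom class is $w_2(L_a)\ne0$.
Hence the spectrum is\footnote{The twisted groups of a single two-torus are well known
\cite{dmr}.}
\be
\left(C\eta_H\vee S^1\vee S^1\right)^{\wedge m}\wedge\left(S^0\vee S^1\right)^{\wedge n}\ ,
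\label{split}
\ee
where $C\eta_H$ is the cone of $\eta_H$.

Expand the product. The summands without $C\eta_H$ are the top cells $S^{|K|}$ of the
transverse tori, and they give the cycles (a). On any other summand, Wood's equivalence
$KO\wedge C\eta_H\simeq KU$ shows that $\eta_H$ acts as zero on KO-homology. By the Bott
exact sequence, the kernel of $\eta_H$ is the image of complex K-homology under
realification. Finally, tensoring with $L^{1/2}$ removes the twist from complex
K-homology, and the odd K-homology of a torus is generated by its odd-dimensional
coordinate subtori. This gives the cycles (b) and proves the claim.

\subsection*{The eta invariants}

We start with (a). For $|K|\le9$, the group $KO_{3-|K|}({\rm pt})$ is non-zero only if
$|K|=1,2,3,7,9$. If $|K|\le3$ the cycle is the three-torus $T^K\times T^{3-|K|}$, with
periodic spinors on the second factor and $V=\R$. If $|K|=7$ it is $T^K$ with
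$V=\mathbb{C}^2$, and if $|K|=9$ it is $T^K\times T^2$ with $V=\R$.

On these flat tori every momentum mode has a symmetric spectrum, so that $\eta=0$. The
spin structure of $T^K$ selects a character $g_i=\pm1$, $i\in K$. Let $\nu$ be the
multiplicity of this character in $E$. Then $h=2\nu$, $16\nu$ and $32\nu$ in the three
cases. The multiplicity in $E_0$ is even, so (\ref{rho}) gives
\be
\rho_E=\nu/2\quad\mbox{for }|K|\le3\ ,\qquad \rho_E=0\quad\mbox{for }|K|=7,9\ .
\ee

Each couple $U_y\oplus U_{-y}$ in (\ref{decomp}) contributes an even number to $\nu$.
To count the contribution of $U_x$, let $K$ consist of the paired directions
$i_1,\dots,i_m$ and of a set $J$ of free ones. The matrices $g_{i_a}$ act on different
tensor factors of $U_x$, with eigenvalues $\pm1$ if $u_{i_a}=0$ and $\pm i$ otherwise.
A real character with $g_j=(-1)^{s_j}$ for $j\in J$ therefore occurs once if all the
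$u_{i_a}$ vanish and $z_j=s_j$ on $J$, and does not occur otherwise. Letting $J$ and the
spin structure vary, we find that $\rho_E$ vanishes on the cycles (a) if and only if
\be
\sum_{x\in S}\ \prod_{a=1}^m(1+u_{i_a})\ P(z)=0\ ,\qquad \deg P\le3-m\ ,
\label{conda}
\ee
for all choices of $i_a\in\{2a-1,2a\}$. Polynomials of negative degree are zero.

On the realification of a complex cycle, (\ref{rho}) is the difference of the complex
$\xi$ invariants, without the factor $1/2$. Write each summand of (\ref{decomp}) as
$U_0$ twisted by a constant one-form $\sum_i\alpha_i\,d\theta_i$, and scale these forms
to zero. The index theorem on $T^I\times[0,1]$ \cite{aps} gives, up to an overall sign,
\be
\rho_E=\int_{T^I}\alpha\wedge{\rm ch}(U_0\otimes L^{1/2})
=\int_{T^I}\alpha\wedge\prod_{a=1}^m(2+\omega_a)\ ,
\label{rhob}
\ee
where $\alpha$ is the sum of all the one-forms. Since $U_0$ is real, we can choose
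opposite forms for $U_y$ and $U_{-y}$, and only $S$ contributes:
\be
\alpha=\sum_{x\in S}\Big(\tfrac14\sum_{i\le2m}u_i\,d\theta_i
+\tfrac12\sum_{j\ {\rm free}}z_j\,d\theta_j\Big)\ .
\ee
The integral (\ref{rhob}) vanishes unless $I$ consists of $p$ complete pairs and one more
direction. If this is a free direction $j$, the result is $2^{m-p-1}\sum_Sz_j$, which
can be fractional only for $p=m$. If it is a paired direction $i$, then $p\le m-1$. The
result is $2^{m-p-2}\sum_Su_i$, which can be fractional only for $p=m-1$. Hence $\rho_E$
vanishes on the cycles (b) if and only if
\be
\sum_{x\in S}x=0\quad\mbox{in }\F^d\ .
\label{condb}
\ee
We conclude that $E$ is admissible if and only if (\ref{conda}) and (\ref{condb}) hold.

\subsection*{The invariant form}

It remains to compare these conditions with (\ref{main}). Let $f$ be a polynomial on
$\F^d$ of degree at most $t$. We claim that
\begin{align}
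f=0\mbox{ on }\{q=1\}\quad&\Longleftrightarrow\quad
f=(1+q)P_{t-2}(x)+\sum_{i_1,\dots,i_m}\prod_{a}(1+u_{i_a})\,P^{\,i_1\dots i_m}_{t-m}(z)\ ,
\label{idealp}\\
f=0\mbox{ on }\{q=0\}\quad&\Longleftrightarrow\quad f=q\,P_{t-2}(x)\ ,
\label{idealm}
\end{align}
where the subscript of a polynomial $P$ bounds its degree. The implications from right
to left are clear, and so is the case $m=0$. For the induction step, let $Q$ stand for
$q$ in (\ref{idealp}) and for $q+1$ in (\ref{idealm}). Write
\be
Q=u_1u_2+Q'\ ,\qquad f=f_0+u_1f_1+u_2f_2+u_1u_2f_{12}\ ,
\ee
with coefficients independent of $u_1,u_2$, and suppose that $f$ vanishes where $Q=1$.
Then $f_0=f_1=f_2=0$ where $Q'=1$, and $f_0+f_1+f_2+f_{12}=0$ where $Q'=0$. Thus
$f_0=f_1+f_2+(1+Q')f_{12}$ everywhere, and
\be
f=(1+u_1)f_1+(1+u_2)f_2+(1+Q)f_{12}\ .
\ee
Here $\deg f_{12}\le t-2$, and the induction hypothesis applies to $f_1$ and $f_2$ with
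$t-1$ in place of $t$. The identity $(1+u_i)(1+Q')=(1+u_i)(1+Q)$ for $i=1,2$ completes
the step.

Now take $t=3$ in (\ref{idealp}). Since $q=0$ on $S$ and $|S|$ is even, the first term
gives (\ref{condb}), while the second gives (\ref{conda}). This proves (\ref{main}).

The Reed-Muller code of cubic polynomials is dual to the code of polynomials of degree
at most $d-4$. Moreover, shortening a code is dual to puncturing its dual \cite{ms}.
Hence (\ref{main}) is equivalent to
\be
S=\{x:\ q(x)=0,\ C(x)=1\}\quad\mbox{for some polynomial }C,\quad\deg C\le d-4\ .
\ee
This is the rule of \cite{keur}, in which $C$ is the holonomy of a flat R$\times$R gerbe
around the O-planes.

\section{Type I Vacua with 16 Supercharges}

We must now find the orbits under $G_q$ of the sets $S\subset\{q=0\}$ that obey
(\ref{main}) and $|S|\le2^{5-m}$. For each zero $u$ of $q$, let
$S_u\subset\F^n$ be the {\it fibre} of $S$ over $u$. By (\ref{shear}), fibres over
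affinely independent points can be translated independently of one another.

\subsection*{Small sets with vanishing moments}

Call a set $\Sigma\subset\F^n$ {\it $t$-even} if all polynomials of degree at most $t$
sum to zero on it. Let $k$ be the dimension of its affine span. Then $\Sigma$ is
$t$-even if and only if its indicator function on the span has degree at most $k-t-1$.

The affine functions restricted to $\Sigma$ form a code $\cC$ of length $|\Sigma|$ and
dimension $k+1$, which determines $\Sigma$ up to affine maps. The dual code
$\cC^\perp$ is even and has no words of weight two. The set is 1-even if $\cC^\perp$
contains the word ${\bf 1}$ with all entries one, and 2-even if
$\cC\subset\cC^\perp$. We need three lists.

{\it (i) The non-empty 1-even sets with at most 8 points are the plane, one set of 6
points with $k=4$, and four sets of 8 points with $k=3,4,5,6$.}

For 4 or 6 points, $\cC^\perp=\{0,{\bf 1}\}$, since the complement of any other word
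would have weight two. For 8 points all other words have weight four, so $\cC^\perp$ is
a subcode of the Hamming code $e_8$ that contains ${\bf 1}$. The automorphisms of $e_8$
are transitive on such subcodes of each dimension $1,\dots,4$.

{\it (ii) The non-empty 2-even sets with at most 16 points are one set each of 8, 12 and
14 points, with $k=3,5,6$, and eight sets of 16 points, with $k=4,5,5,6,6,7,7,7$.}

Indeed, $\cC$ lies in a self-dual code contained in $\cC^\perp$, which has no words of
weight two. Up to length 16 the only such codes are $e_8$, $d_{12}^+$, $(e_7^2)^+$ and,
in length 16, the doubly even codes $e_8^2$, $d_{16}^+$ and the singly even code
$(d_8^2)^+$ \cite{pless}. They give the sets with $k=|\Sigma|/2-1$. If $k\le4$, the
indicator is affine and $\Sigma$ is a flat. If $k=5$, the indicator is a quadratic
polynomial in five variables. Its weight is then 12 or 16, and the non-affine
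polynomials of weight 16 are $z_1z_2+z_3$ and $z_1z_2+z_3z_4+z_5$ up to affine maps.

There remains the case $|\Sigma|=16$, $k=6$. Here $\cC^\perp$ is the union of three
self-dual codes. They cannot all be doubly even, since $\cC^\perp$ is not
self-orthogonal. Hence $\cC^\perp$ is the union of $(d_8^2)^+$ and of an even coset of
minimum weight at least four.

The code $(d_8^2)^+$ lives on two halves, each made of four duads. It is spanned by the
unions of two duads in the same half and by the words $(a|\delta)$, $(\delta|a)$, where
$\delta$ is a duad and $a$ contains one point of every duad in a half. In each half,
the number of duads that a vector meets in a single point can be reduced to $0$, $1$ or
$2$ by adding codewords. For an even vector the two numbers have equal parity.
Cosets of type $(1,1)$, $(2,0)$ and $(0,2)$ contain vectors of weight two. The only coset
of type $(0,0)$ and minimum weight four is that of $(\delta|\delta)$. A coset of type
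$(2,2)$ has minimum weight four, and is represented by two points in different duads of
each half. All such cosets are related by permuting duads and by reversing an even
number of duads within a half, which are automorphisms of the code. This leaves two
possibilities for $\cC$. They are inequivalent, because only the first is doubly even.

{\it (iii) The non-empty 3-even sets with at most 32 points are one set of 16 points
($k=4$), one of 24 ($k=6$), two of 28 ($k=6,7$), one of 30 ($k=8$), and ten of 32 points,
with $k=5,6,6,7,7,7,8,8,8,9$.}

This list we quote. The codes $\cC$ are the unital triorthogonal spaces classified by
Nezami and Haah \cite{nh}, who used the results of Kasami, Tokura and Azumi \cite{kt}
and a computer search. The numbers of sets of these sizes are confirmed in \cite{wjs}.

\subsection*{The solutions}

{\bf Case $m=0$.} Condition (\ref{main}) says that $S$ is 3-even, and (iii) applies.

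\medskip
{\bf Case $m=1$.} There are three fibres $S_{00},S_{01},S_{10}$, with at most 16 points
in all. They can be permuted and translated independently. By (\ref{conda}), the sum
modulo two of any two fibres is 2-even. By (\ref{condb}), the sum of all three is
1-even. Hence the conditions say that each fibre is 1-even, and that all three have the
same second moment
\be
\beta_{jl}=\sum_{z\in S_u}z_jz_l\ .
\ee

If $\beta=0$, each fibre is empty or appears in (ii). Either there is a single non-empty
fibre, or there are two 3-flats. In the latter case their directions span a space of
dimension $3,4,5$ or $6$, which fixes the class.

If $\beta\neq0$, no fibre is empty, and so one of them has four points. It is a plane
with directions $e,e'$, and $\beta=e\wedge e'$ has rank two. In general $\beta$ is the
Gram matrix of the code $\cC$ of a fibre, so that
\be
{\rm rank}\,\beta=\dim\cC-\dim(\cC\cap\cC^\perp)\ \ge\ 2k+2-|S_u|\ .
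\ee
This excludes fibres of six points. A fibre of eight points must have $k\le4$, and $k=3$
would give $\beta=0$. It is therefore the set $z_1z_2+z_3=1$ in $\F^4$, whose moment
does have rank two. Since $\beta$ fixes the direction of every plane, we obtain exactly
two classes, with fibres of sizes $(4,4,4)$ and $(8,4,4)$.

\medskip
{\bf Case $m=2$.} Now $q$ has ten zeros in $\F^4$, and $|S|\le8$. Every function of even
weight on $\F^4$ is at most cubic. Applying (\ref{main}) to functions of $u$ alone, we
see that all ten fibres have the same parity, and so they are all even.

By (\ref{idealp}), the only other conditions come from $f=z_j\,h(u)$, with $h$ a
quadratic polynomial that vanishes on $\{q=1\}$. Quadratic and affine polynomials on
$\F^4$ form dual codes. These conditions therefore say that
\be
\sigma(u)=\sum_{z\in S_u}z
\ee
is the restriction to $\{q=0\}$ of an affine map from $\F^4$ to $\F^n$.

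If $\sigma=0$, all fibres are 1-even. By (i) there is either one non-empty fibre of
size $4$, $6$ or $8$, or there are two planes. By double transitivity, the latter are
classified by the dimension $2,3$ or $4$ of the span of their directions.

If $\sigma\ne0$, its support has at most four points, because each of them carries at
least two points of $S$. A non-constant affine function equals one at either four or six
zeros of $q$, and each non-zero linear part gives one function of each kind. Thus
$\sigma=v\,\ell(u)$ for a vector $v\ne0$ and an affine function $\ell$ of weight four,
and $S$ has four fibres of the form $\{z,z+v\}$. Since $Sp(4,\F)$ is transitive on the
linear parts, we may take $\ell=u_1$. Its support consists of the affinely independent
points $1000$, $1010$, $1001$, $1111$. Hence there is a single class of this kind.

\medskip
{\bf Case $m=3$.} Here $|S|\le4$, so by (\ref{condb}) the set $S$ is empty or a plane.
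Suppose that the plane projects injectively to the $u$ coordinates. By transitivity we
may assume that its image contains the origin, and by Witt's theorem that the image is
spanned by the first and third basis vectors. Then $(1+u_1)(1+u_3)(1+u_5)$ is non-zero at
exactly one point of $S$, contradicting (\ref{conda}). So $S$ has fibres of sizes $(2,2)$
or $(4)$. Each case gives one class, and (\ref{conda}) holds because the fibres are even.

\medskip
{\bf Case $m=4$.} Here $|S|\le2$, and (\ref{condb}) forces $S=\emptyset$.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|c|l|}
\hline
$m$&sizes of the fibres&$r$&smallest $d$, one entry for each class\\ \hline
0&none&16&0\\
&$(16)$&8&4\\
&$(24)$&4&6\\
&$(28)$&2&6, 7\\
&$(30)$&1&8\\
&$(32)$&0&5, 6, 6, 7, 7, 7, 8, 8, 8, 9\\ \hline
1&none&8&2\\
&$(8)$&4&5\\
&$(4,4,4)$&2&4\\
&$(12)$&2&7\\
&$(14)$&1&8\\
&$(16)$&0&6, 7, 7, 8, 8, 9, 9, 9\\
&$(8,8)$&0&5, 6, 7, 8\\
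&$(8,4,4)$&0&6\\ \hline
2&none&4&4\\
&$(4)$&2&6\\
&$(6)$&1&8\\
&$(8)$&0&7, 8, 9\\
&$(4,4)$&0&6, 7, 8\\
&$(2,2,2,2)$&0&5\\ \hline
3&none&2&6\\
&$(2,2)$&0&7\\
&$(4)$&0&8\\ \hline
4&none&1&8\\ \hline
\end{tabular}
\caption{The 48 classes of admissible flat CP bundles on $T^d$, $d\le9$. Each class
occurs once for every $d$ not smaller than the value shown, and has $N_V=d+r$.}
\end{table}

\medskip
The result is shown in Table 1. The smallest $d$ is $2m$ plus the dimension spanned by
differences of points in the same fibre. We have omitted the 8-point set with $m=2$ and
$k=6$, which needs $d=10$. The classes are distinct, because $G_q$ preserves the affine
types of the fibres and the dimension of this span.

Counting the entries gives (\ref{count}). The table also shows that $r$ is zero or a
power of two, and that $r=1$ requires $d\ge8$. As a check, the five classes in $D=6$ and
the two models without open strings make up the seven orientifolds of $T^4$ found in
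\cite{keurdisc}.

\subsection*{Discrete theta angles}

An admissible bundle may still support several components of flat R$\times$R
backgrounds. They differ by characters of the torsion subgroup of $KO_2^B(T^d)$, which
is easily read from (\ref{split}) for $d\le7$. The summands that contain $C\eta_H$ have
no torsion, and a sphere $S^{|K|}$ contributes torsion only if $|K|\le1$. The subgroup
is therefore $\Z_2^{d+1}$ for $m=0$, $\Z_2^2$ for $m=1$, and trivial for $m\ge2$. Its
generators are non-BPS D-instantons and D-particles wound on circles.

As in \cite{witk,mp}, the gauge transformation that acts as $-1$ on one summand $U_x$
changes the signs of these amplitudes by the mod 2 indices of $U_x$. With antiperiodic
spinors on the circles, the indices are
\be
(1,z_1,\dots,z_d)\quad\mbox{for }m=0\ ,\qquad (1+u_1,1+u_2)\quad\mbox{for }m=1\ .
\ee
If $r>0$, a couple $U_y\oplus U_{-y}$ can be brought to any O$^-$ plane, and the
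corresponding vectors span the whole group. Hence {\it for $D\ge3$ each class with $r>0$
is connected even when flat R$\times$R fields are included.} If $r=0$, only the points of
$S$ are available. What remains is a $\Z_2^{d-k}$ for $m=0$, a $\Z_2$ for the classes
$(16)$ with $m=1$, and nothing in the other cases.

\section{A Flat Heterotic Bundle that Requires Flux}

For $m=3$, the components of (\ref{condb}) along the free directions come from a
seven-dimensional probe. To see that this is a new restriction, take $d=7$ and let
$\gamma_1,\dots,\gamma_6$ be the real $8\times8$ holonomies of $U_0$ on $T^6$. Define $E$
on $\R^8\otimes\R^4$ by
\be
g_i=\gamma_i\otimes1\quad(i\le6)\ ,\qquad g_7=1\otimes R\ ,\qquad
R={\rm diag}(-1,1,1,1)\ .
\label{example}
\ee
The set $S$ consists of the two points with $u=0$. The CP group is $O(3)\times O(1)$, so
that $r=1$ and $N_V=8$ in $D=3$.

Of the generators found in Section 3, only one detects $E-E_0$. It describes a single
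D5-brane, with $M=T^7$ and $V=L^{1/2}\oplus L^{-1/2}$. From (\ref{rhob}),
\be
\rho_E=\int_{T^7}\tfrac12\,d\theta_7\wedge\omega_1\wedge\omega_2\wedge\omega_3=\tfrac12\ .
\ee
This anomaly must be cancelled by the coupling of the brane to the R$\times$R field
strengths, which therefore cannot all vanish. With $F_3=0$ one needs
\be
\int_{T^7}F_7\in\Z+\tfrac12\ .
\label{halfflux}
\ee
The flux has positive energy, and the flat torus is not a supersymmetric vacuum.

There is a simple four-dimensional explanation. In the standard vacuum with $m=3$, a
D5-instanton on $T^6$ has one fermion zero mode for each of the four copies of $U_0$,
because $U_0\otimes L^{1/2}$ has index one. The reflection $R\in O(4)$ changes the sign
of its amplitude. It is thus a symmetry only together with a half-period shift of the
axion $\int_{T^6}C_6$. A Wilson line $R$ forces the axion to wind by half a period, and
this is (\ref{halfflux}).

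We now show that {\it (\ref{example}) lifts to a flat $Spin(32)/\Z_2$ bundle whose
Chern-Simons invariants all vanish.} Let $A\subset Spin(32)/\Z_2$ be the full preimage
of the group generated by the $g_i$ in $SO(32)/\Z_2$. It has order $2^8$ and contains
the central element $c$. Up to sign, its elements project to $\gamma^p\otimes R^t$, where
$\gamma^p=\prod_i\gamma_i^{p_i}$ and $(\gamma^p)^2=(-1)^{q(p)}$.

If $q(p)=1$, this matrix is a complex structure on $\R^{32}$. All these complex
structures induce the same orientation. Indeed, each acts on four copies of $\R^8$, and
reversing the complex structure of one $\R^8=\mathbb{C}^4$ preserves its orientation.
Choose the orientation so that they are conjugate to $e^{2\pi iv}$ with
$v=(\frac14^{16})$, where $(\frac12^{16})$ belongs to the $Spin(32)/\Z_2$ lattice. If
$q(p)=0$, the matrix has 16, 8 or no eigenvalues $-1$. The shift vectors of the two
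lifts are then
\be
\begin{array}{l|l|l}
&v&2v^2\\ \hline
p=0,\ t=0&(0^{16}),\ \ (1,0^{15})&0,\ 2\\[1mm]
p=0,\ t=1&(\pm\frac12,\frac12^3,0^{12})&2,\ 2\\[1mm]
p\ne0,\ q(p)=0&(\pm\frac12,\frac12^7,0^{8})&4,\ 4\\[1mm]
q(p)=1&(\frac14^{16}),\ \ (-\frac34,\frac14^{15})&2,\ 3
\end{array}
\label{shifts}
\ee
In each case $2v$ is a lattice vector. So every element of $A$ squares to one, and
$A=\Z_2^8$ is abelian.

The world-sheet anomaly of $A$ lies in $H^3(A,U(1))$, which is generated by triple
products of $\Z_2$-valued characters \cite{dwp}. Its restriction to the subgroup
generated by $g$ is the failure of level matching, $\varphi(g)=2v^2$ modulo two. It
follows that $\varphi$ is a polynomial of degree at most three on $A$. The Chern-Simons
invariant of a three-torus is one half of the trilinear polarization of $\varphi$,
evaluated on the three holonomies.

By (\ref{shifts}), $\varphi$ vanishes where $q(p)=0$. Then (\ref{idealm}) gives
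$\varphi=q(p)\,\ell(g)$ with $\ell$ affine, and the last line of (\ref{shifts}) shows
that $\ell(cg)=\ell(g)+1$. The elements with $\ell(g)=\ell(1)$ form a subgroup of index
two that does not contain $c$, and so we can lift all seven holonomies to it. On this
subgroup $\varphi$ is at most quadratic. Its trilinear polarization is zero, as claimed.

Thus (\ref{example}) meets the world-sheet consistency condition of \cite{triples}, and
defines a heterotic model with 16 supercharges at tree level and an odd rank reduction,
equal to 15. If heterotic/type I duality holds, this model is nevertheless subject to
(\ref{halfflux}), with $F_7$ replaced by the dual of the heterotic three-form. The
mechanism parallels the one of \cite{his,triples}, where a Chern-Simons invariant on
$T^3$ forces a fractional three-form flux. The difference is that here the obstruction is
seen by the five-brane and not by the string.

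\section{Final Comments}

A quantized NS$\times$NS tensor accounts directly for five of the 48 classes of flat
type I backgrounds with 16 supercharges. The others need stuck branes, and a single
cubic condition decides which arrangements are allowed. These extra classes do not add
any non-zero value of the rank to those in (\ref{standard}). The rank is however far from
being a complete label. In $D=3$, for instance, there are six classes with $r=2$.

Some questions remain open. We have not determined which classes are connected through
heterotic T-duality or S-duality, as some are known to be \cite{triples,keur}. Nor have
we decided which of the residual theta angles with $r=0$ are inequivalent, or counted the
theta angles for $D\le2$. In those dimensions there is no moduli space in the usual
sense, and Table 1 should be read as a list of solutions of the tadpole conditions.

Finally, the example of Section 5 shows that lists of three-dimensional heterotic vacua
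based on modular invariance alone can contain models with no supersymmetric ground
state. For flat type I bundles, the missing condition removes the odd ranks in $D=3$
that the example would otherwise provide. It would be interesting to formulate this
condition for an arbitrary internal conformal field theory, and to see whether it always
excludes an odd rank reduction.

\end{document}
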